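\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\Bc}{B_{\mathrm{cc}}}
\newcommand{\Be}{B_{\mathrm{Euc}}}
\newcommand{\bBe}{\overline{B}_{\mathrm{Euc}}}
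\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{Vector fields with bounded structure coefficients,\\ their control balls and the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_m$ be Lipschitz vector fields in $\R^n$ whose commutators up to length $s$ are continuous. We assume only that the commutators of length $s+1$ are bounded combinations of the shorter ones. We prove a ball-box theorem, the doubling property and the Poincar\'e inequality on the orbits, with constants depending only on $m$ and $s$. We obtain the same conclusions under H\"ormander's condition of step $s$ for $C^{s-1}$ vector fields, and for $C^{s-2,1}$ vector fields if the condition is understood in a set-valued sense. Examples show that neither the boundedness nor the set-valued condition can be relaxed in the obvious way.
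\end{abstract}

\section{Introduction and main results}

This paper concerns the control balls of a family $\HH=\{X_1,\dots,X_m\}$ of locally Lipschitz vector fields in $\R^n$. We treat two situations. In the first one the family is involutive at step $s$, and the balls lie in orbits of arbitrary dimension. In the second one H\"ormander's condition holds at step $s$, but the commutators of length $s$ may be discontinuous.

For smooth H\"ormander vector fields, the ball-box theorem and the doubling property are due to Nagel, Stein and Wainger \cite{NSW}, and the Poincar\'e inequality to Jerison \cite{J}. Building on Tao and Wright \cite{TW}, Street \cite{St} replaced the rank condition with Hermann's condition
\begin{equation}\label{hermann}
[Y_i,Y_j]=\sum_k c_{ij}^kY_k
\end{equation}
on the commutators $Y_1,\dots,Y_q$ of length at most $s$; see also \cite{SS}. Montanari and Morbidelli \cite[Theorem~1.1]{MM} then proved, under \eqref{hermann}, a ball-box theorem for \emph{almost exponential maps} and the Poincar\'e inequality on the orbits. They assume that $X_j\in C^s$ and that the $c_{ij}^k$ are $C^1$ on each orbit. Their constants depend on the $C^s$ norms and on $\sup|Y_\ell c_{ij}^k|$. These derivatives enter because the injectivity of the almost exponential maps is deduced from that of the standard ones. With bounded coefficients, the same authors obtained in \cite{MMa} the manifold structure of the orbits and a first order expansion of the maps.

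A similar gap exists under H\"ormander's condition of step $s$, which makes classical sense for $X_j\in C^{s-1}$. Bramanti, Brandolini and Pedroni \cite{BBP} proved the doubling property in that class, but the Poincar\'e inequality only for $X_j\in C^{s-1,1}$. In \cite{MMt,MMj} too, the commutators of length $s$ are Lipschitz, at least along horizontal directions. Below $C^{s-1}$, connectivity theorems based on set-valued brackets were proved by Rampazzo and Sussmann \cite{RS} at step two, and by Feleqi, Gupta and Rampazzo \cite{FGR} at any step. We know of no doubling or Poincar\'e inequality in that generality.

To state our results, we take commutators in the sense of distributions. If $Z$ is locally Lipschitz and $Y$ is locally bounded, we set
\[
[Z,Y]:=Z\cdot\nabla Y-(DZ)Y,\qquad Z\cdot\nabla Y:=\sum_\alpha\p_\alpha(Z^\alpha Y)-(\operatorname{div}Z)Y .
\]
For nonempty words $w$ in the letters $1,\dots,m$, of length $|w|$, define inductively $X_{jw}:=[X_j,X_w]$, as long as $X_w$ is locally bounded. Let $K_w(x,d)$ be the closed convex hull of the essential range of $X_w$ on the Euclidean ball $\Be(x,d)$, and let $K_w(x):=\bigcap_{d>0}K_w(x,d)$.

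\begin{definition}\label{classes}
Let $X_1,\dots,X_m$ be locally Lipschitz.
\begin{itemize}
\item[(a)] $\HH$ is of class $\CC_s$, $s\ge1$, if $X_w$ is continuous for $|w|\le s$ and
\[
[X_j,X_w]=\sum_{|v|\le s}c_{jw}^vX_v\quad\text{with } c_{jw}^v\in L^\infty_{\rm loc},\qquad 1\le j\le m,\quad |w|=s .
\]
In this case $\PP:=\{X_w:|w|\le s\}$.
\item[(b)] $\HH$ is of class $\DD_s$, $s\ge2$, if $X_w$ is continuous for $|w|<s$ and locally bounded for $|w|=s$, and if, for each $x$, every choice of vectors $b_w\in K_w(x)$, $|w|\le s$, spans $\R^n$. In this case $\PP:=\{X_w:|w|<s\}\cup\{\p_1,\dots,\p_n\}$.
\end{itemize}
\end{definition}

Write $\PP=\{Y_1,\dots,Y_q\}$, listing the coordinate fields last. Give $X_w$ the degree $|w|$ and $\p_i$ the degree $s$. Let $\ell_k$ be the degree of $Y_k$, and put $\wt Y_k:=r^{\ell_k}Y_k$. The distance $\varrho(x,y)$ is the infimum of the $r>0$ for which a Lipschitz path $\gamma$ on $[0,1]$ joins $x$ to $y$ with $\dot\gamma\in\{\sum_kb_k\wt Y_k(\gamma):|b|\le1\}$ a.e. The control distance $\dcc\ge\varrho$ is obtained by using only $rX_1,\dots,rX_m$.

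Let $p=p_x$ be the dimension of the span of the $Y_k(x)$. We leave aside the trivial case $p=0$. For $I=(i_1<\dots<i_p)$ put
\[
\wt Y_I:=\wt Y_{i_1}\wedge\dots\wedge\wt Y_{i_p},\qquad \Lambda(x,r):=\max_I|\wt Y_I(x)|,
\]
and call $I$ \emph{$\frac12$-maximal} if $|\wt Y_I(x)|\ge\frac12\Lambda(x,r)$. Our almost exponential maps are
\begin{equation}\label{defE}
E_{I,x,r}(h):=G_{i_1}^{h_1}\circ\dots\circ G_{i_p}^{h_p}(x).
\end{equation}
If $Y_k$ is a commutator, $G_k^h$ is a composition of flows of the $X_j$ whose times are affine in $h$; see Lemma~\ref{approx}. If $Y_k$ is a coordinate field, $G_k^h$ is the translation by $h\wt Y_k$. In particular $E_{I,x,r}$ is as smooth as the $X_j$. Finally, $\sigma^p$ is the $p$-dimensional Hausdorff measure and $\Be(\delta):=\Be(0,\delta)$.

\begin{theorem}\label{main}
There are $C>1$ and $\delta_0>0$, depending only on $m$ and $s$, with the following property. Let $\HH$ be of class $\CC_s$ and let $\Omega\Subset\Omega_0$ be bounded open sets. Let $L\ge1$ bound $|DX_j|$ and $|c_{jw}^v|$ a.e.\ in $\Omega_0$, and put
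\[
r_0:=C^{-1}\min\Big\{\frac1L,\ \frac{\dist(\Omega,\p\Omega_0)}{\max_k\sup_{\Omega_0}|Y_k|}\Big\}.
\]
Let $x\in\Omega$, $0<r\le r_0$, $p=p_x$, and let $I$ be $\frac12$-maximal. Then $E:=E_{I,x,r}$ is Lipschitz and one-to-one on $\Be(\delta_0)\subset\R^p$, and
\begin{gather}
\tfrac12|\wt Y_I(x)|\le|\p_1E\wedge\dots\wedge\p_pE|\le2|\wt Y_I(x)|\quad\text{a.e.\ in }\Be(\delta_0),\label{jac}\\
B_\varrho(x,C^{-1}r)\subset E(\Be(\delta_0))\subset\Bc(x,r).\label{box}
\end{gather}
Moreover
\begin{equation}\label{doub}
C^{-1}\Lambda(x,r)\le\sigma^p(\Bc(x,r))\le\sigma^p(\Bc(x,2r))\le C\Lambda(x,r),
\end{equation}
and every $f\in C^1(\R^n)$ satisfies
\begin{equation}\label{poin}
\int_{\Bc(x,r)}|f-f_{\Bc(x,r)}|\,d\sigma^p\le Cr\sum_{j=1}^m\int_{\Bc(x,r)}|X_jf|\,d\sigma^p .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $\HH$ be of class $\DD_s$ and let $\Omega$ be bounded. Then the conclusions of Theorem~\ref{main} hold with $p=n$, for some $C,\delta_0,r_0>0$ depending on $\HH$ and $\Omega$. This applies in particular to $C^{s-1}$ vector fields satisfying H\"ormander's condition of step $s$.
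\end{theorem}

If $X_j\in C^s$ and \eqref{hermann} holds with locally bounded coefficients, then $\HH$ is of class $\CC_s$: the coefficients of least norm are Borel and locally bounded. Thus Theorem~\ref{main} removes all regularity assumptions on the coefficients from \cite[Theorem~1.1]{MM}. For $C^s$ vector fields it also holds for the maps used there; see Remark~\ref{variants}. There is a gain even for smooth families. For $X_1=\p_1$ and $X_2=\exp(-x_3^{-2}+x_3\sin(x_1/x_3))\,\p_2$, the coefficient $\cos(x_1/x_3)$ is bounded, but its derivative along $X_1$ is not.

For $s=2$, the set $K_{ij}(x)$ is contained in the set-valued bracket of \cite{RS}. So Theorem~\ref{main2} gives \eqref{doub} and \eqref{poin} under the hypothesis of the Rampazzo--Sussmann connectivity theorem. Both theorems are close to optimal. In Definition~\ref{classes}(a), $L^\infty$ cannot be replaced by $\bigcap_{t<\infty}L^t$. In (b), it is not enough that the commutators span $\R^n$ uniformly almost everywhere.

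The main new step is a direct proof of injectivity, which does not use standard exponential maps. We show that $dE(h)=A(h)\,N\,B(h)$, where $N$ is a fixed matrix, possibly very ill conditioned, and $A,B$ are close to the identity. Eliminating the variables in the order of the singular values of $N$ gives injectivity on a ball whose radius does not depend on $N$. Two further points need care. Our commutators need not have flows, so paths are lifted by an argument that does not presuppose a manifold structure on the orbit. In the class $\DD_s$ the horizontal maps have differentials of large oscillation, and we use Brouwer's theorem to invert them.

We mention some works on special structures, which our results are not meant to contain: diagonal vector fields \cite{SW}, Lipschitz vector fields of step two \cite{Man,CMPS}, equiregular $C^{1,\alpha}$ frames \cite{Bas}, and the continuous filiform-type vector fields of \cite{EL}.

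Section~\ref{sec2} constructs the approximate exponentials. Section~\ref{sec3} contains the ball-box theorem, and Section~\ref{sec4} the proof of \eqref{doub} and \eqref{poin}. The counterexamples are in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We treat the two classes together.

\paragraph{Localization and constants.}
Fix $\Omega\Subset\Omega_0$. In the class $\CC_s$, let $L$ be as in Theorem~\ref{main} and let $d_0:=\frac12\dist(\Omega,\p\Omega_0)$. In the class $\DD_s$, let $L\ge1$ bound $|DX_j|$ and $|X_w|$, $|w|\le s$, in $\Omega_0$. Choose $d_0\le\frac12\dist(\Omega,\p\Omega_0)$ and $\lambda_0\in(0,1]$ such that
\begin{equation}\label{span}
\max_{|w|\le s}\ \min_{b\in K_w(x,d_0)}|\langle b,\zeta\rangle|\ge\lambda_0|\zeta|\qquad\text{for all }x\in\overline\Omega_0,\ \zeta\in\R^n .
\end{equation}
This is possible. Otherwise there would be $x_k\to x$, unit vectors $\zeta_k\to\zeta$ and $b_{w,k}\in K_w(x_k,1/k)$ with $b_{w,k}\to b_w\in K_w(x)$ and $\langle b_w,\zeta\rangle=0$ for all $w$.

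A constant is \emph{admissible} if it depends only on $m,s$ in the class $\CC_s$, and only on $n,m,s,L,\lambda_0$ in the class $\DD_s$. The letter $C$ denotes admissible constants, and $O(t)$ denotes a vector or a matrix of norm at most $Ct$. We use operator norms, and $\BB$ is the closed unit ball of $\R^q$. Our estimates involve a small parameter $\e$, on which $C$ does not depend. In the end $\e$ is given an admissible value.

Fix a centre $x$ with $\dist(x,\Omega)<d_0$, and a radius
\[
r\le r_1:=\min\Big\{\frac1L,\ \frac{d_0}{100\sqrt q\,\max_k\sup_{\Omega_0}|Y_k|}\Big\}.
\]
All maps below are applied to points of $\Be(x,d_0/2)$. By the choice of $r_1$, every point we meet lies in $U:=\Be(x,d_0)\subset\Omega_0$.

\paragraph{Transport of the commutators.}
Let $Z_j:=rX_j$, and let $M(y)$ be the continuous $n\times q$ matrix with columns $\wt Y_k(y)$. If $X_w\in\PP$, let $e_w$ be the corresponding basis vector of $\R^q$. In the class $\DD_s$ we write $\R^q=\R^{q-n}\times\R^n$. Taking commutators column by column, we have in $U$
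\begin{equation}\label{gamma}
[Z_j,M]=M\Gamma_j,\qquad|\Gamma_j|\le C,\qquad|DZ_j|\le1,
\end{equation}
where the Borel matrix $\Gamma_j$ is defined as follows. If $X_{jw}\in\PP$, then $\Gamma_je_w=e_{jw}$. In the class $\CC_s$ the remaining columns have entries $r^{s+1-|v|}c_{jw}^v$. In the class $\DD_s$, $\Gamma_je_w=(0,X_{jw})$ for $|w|=s-1$, and the column of $\p_i$ is $(0,-\p_iZ_j)$.

A \emph{horizontal map of size $\tau$} is a composition $\phi=e^{t_1Z_{j_1}}\cdots e^{t_\nu Z_{j_\nu}}$ with $\sum|t_i|\le\tau$. Both $\phi$ and $\phi^{-1}$ are $e^\tau$-Lipschitz, and $\dcc(y,\phi y)\le\tau r$. The next lemma is a matrix form of the Gronwall argument of \cite{TW,St}.

\begin{lemma}\label{transport}
Let $\phi$ be a horizontal map of size $\tau\le1$.
\begin{itemize}
\item[(a)] For a.e.\ $y$, $D\phi(y)M(y)=M(\phi y)R$ with $R=\Id+O(\tau)$. If $\phi=e^{-\tau Z_j}$, then
\[
R=\Id+\int_0^\tau\Gamma_j(e^{-tZ_j}y)\,dt+O(\tau^2).
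\]
\item[(b)] For every $y$, $M(\phi y)=A\,M(y)\,B$ for some square matrices $A,B=\Id+O(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=Z_j$ and $\phi_t=e^{tZ}$, and let $M*\omega_\nu$ be a standard mollification of $M$. Since $Z$ is Lipschitz, Friedrichs' lemma \cite[Lemma~II.1]{DL} states that $Z\cdot\nabla(M*\omega_\nu)-(Z\cdot\nabla M)*\omega_\nu\to0$ in $L^1_{\rm loc}$. Hence $Z\cdot\nabla(M*\omega_\nu)\to(DZ)M+M\Gamma_j$ in $L^1_{\rm loc}$. The maps $\phi_t$ are uniformly bi-Lipschitz, so we may integrate along trajectories and pass to the limit. For a.e.\ $y$ the function $W(t):=M(\phi_ty)$ is therefore Lipschitz, and
\[
\dot W=DZ(\phi_ty)W+W\Gamma_j(\phi_ty).
\]
Let $J$ and $R$ solve $\dot J=DZ(\phi_ty)J$ and $\dot R=-\Gamma_j(\phi_ty)R$, with $J(0)=\Id$ and $R(0)=\Id$. Then $J^{-1}WR$ is constant. Differentiating $\phi_ty=y+\int_0^tZ(\phi_\theta y)\,d\theta$ in $y$ shows that $D\phi_t(y)=J(t)$ for each $t$ and a.e.\ $y$. This proves (a) for one flow, and the chain rule gives the general case.

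By Gronwall's inequality, $D\phi$ and $R^{-1}$ are also of the form $\Id+O(\tau)$. Thus (b) holds a.e. It extends to every $y$ by the continuity of $M$ and compactness.
\end{proof}

\paragraph{A choice of controls.}
For $|w|\le s$ define convex compact subsets of $\R^q$ by
\[
\KK_w:=\{e_w\}\ \text{ if }X_w\in\PP,\qquad\KK_w:=\{0\}\times K_w(x,d_0)\ \text{ otherwise}.
\]
For $a\in\R^q$, let $u_w(a)$ be the point of the interval $\{\langle\beta,a\rangle:\beta\in\KK_w\}$ closest to $0$. The map $u=(u_w)_{|w|\le s}$ is $C$-Lipschitz and $u(0)=0$. In the class $\CC_s$ it is the identity.

\begin{lemma}\label{controls}
There is an admissible $\lambda>0$ such that, if $y\in U$, $a$ is in the range of $M(y)^T$ and $\beta_w\in\KK_w$, then
\[
\Big\langle\sum_wu_w(a)\beta_w,\,a\Big\rangle\ge|u(a)|^2\ge\lambda|a|^2 .
\]
\end{lemma}

\begin{proof}
The first inequality holds term by term. The second needs proof only in the class $\DD_s$. Write $a=(a',a'')=M(y)^T\zeta$, so that $a_w=r^{|w|}\langle X_w(y),\zeta\rangle$ for $|w|<s$, and $a''=r^s\zeta$. Clearly $|u(a)|\ge|a'|$. Let $w$ attain the maximum in \eqref{span}. If $|w|=s$, then $|u_w(a)|\ge\lambda_0|a''|$. If $|w|<s$, the same bound holds because $X_w(y)\in K_w(x,d_0)$ and $r\le1$.
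\end{proof}

\paragraph{Approximate exponentials.}
We use the commutators of flows of \cite{NSW}, with independent times as in \cite{FR}. The inner times are much shorter than the outer ones, and only the innermost one varies.

\begin{lemma}\label{approx}
Let $0<\e\le\frac14$. There is $\delta\in(0,\e]$, depending only on $\e$ and $s$, such that for each $|w|\le s$ there are horizontal maps $G_w^h$, $|h|<\delta$, of size $4\e$, whose times are affine in $h$, with $G_w^0=\mathrm{id}$ and
\begin{equation}\label{gen}
\p_hG_w^h(y)\in M(G_w^hy)\,(\KK_w+C\e\BB)\qquad\text{for a.e.\ }(h,y).
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $|w|$, for all $\e$ at once. Put $G_j^h:=e^{hZ_j}$. Now let $|w|<s$, so that $\KK_w=\{e_w\}$, and let $G^h$ be the map associated with $w$ and $\e^2$. Set
\[
H^h:=e^{\e Z_j}\,(G^h)^{-1}\,e^{-\e Z_j}\,G^h,\qquad G_{jw}^h:=H^{h/\e}.
\]
The size is at most $2\e+8\e^2\le4\e$, and $H^0=\mathrm{id}$.

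Let $y_1=G^hy$, $y_2=e^{-\e Z_j}y_1$, $y_3=(G^h)^{-1}y_2$ and $y_4=H^hy$, and denote $\p_h$ by a dot. Each map $(h,y)\mapsto(h,y_i)$ is bi-Lipschitz, so the chain rule applies for a.e.\ $(h,y)$. We have $\dot y_1=M(y_1)(e_w+O(\e^2))$. By Lemma~\ref{transport}(a),
\[
\dot y_2=M(y_2)\big(e_w+\e\beta+O(\e^2)\big),\qquad\beta:=\frac1\e\int_0^\e\Gamma_j(e^{-tZ_j}y_1)e_w\,dt\in\KK_{jw}.
\]
Differentiating $G^hy_3=y_2$ and using \eqref{gen} at $y_3$, we get
\[
DG^h(y_3)\,\dot y_3=\dot y_2-(\p_hG^h)(y_3)=M(y_2)\big(\e\beta+O(\e^2)\big).
\]
Apply Lemma~\ref{transport}(a) to $(G^h)^{-1}$ and then to $e^{\e Z_j}$. This gives $\dot y_4=M(y_4)(\e\beta+O(\e^2))$, and \eqref{gen} for $jw$ follows on dividing by $\e$.
\end{proof}

Orbits may be null sets, so we need a form of \eqref{gen} that holds at every point. Given convex compact sets $\KK_1,\dots,\KK_\nu\subset C\BB$, with $\nu\le C$, write
\[
\KK(k):=\sum_ik_i\KK_i+C\e|k|\BB\qquad\text{for }k\in\R^\nu .
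\]
We say that a family of maps $\Theta_h$, $h\in\Be(\delta)\subset\R^\nu$, is \emph{of type $(\KK_1,\dots,\KK_\nu)$} if $\Theta_0=\mathrm{id}$, the inverses $\Theta_h^{-1}$ are $3$-Lipschitz and depend continuously on $h$, and for every $y$ and $h_0$
\begin{equation}\label{type}
\dist\big(\Theta_{h+k}y-\Theta_hy,\ M(\Theta_{h_0}y)\KK(k)\big)=o(|k|)\qquad\text{as }h\to h_0,\ k\to0 .
\end{equation}
Then $h\mapsto\Theta_hy$ is Lipschitz, and along any Lipschitz path $h(t)$
\begin{equation}\label{curve}
\tfrac d{dt}\Theta_{h(t)}y\in M(\Theta_{h(t)}y)\,\KK(\dot h(t))\quad\text{for a.e.\ }t .
\end{equation}

Let $\Psi_v$, $v=(v_w)_{|w|\le s}$, be the composition of all the maps $G_w^{v_w}$ in a fixed order. We take $\e$ so small that $\Psi_v$ has size $C\e\le\frac12$. Let also $\Psi_h^I:=G_{i_1}^{h_1}\circ\dots\circ G_{i_p}^{h_p}$, as in \eqref{defE}.

\begin{lemma}\label{types}
The family $\Psi$ is of type $(\KK_w)_{|w|\le s}$, and $\Psi^I$ is of type $(\{e_{i_1}\},\dots,\{e_{i_p}\})$.
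\end{lemma}

\begin{proof}
Only \eqref{type} needs proof. Let $\Theta$ be either family. The map $F(h,y):=\Theta_hy$ is Lipschitz. The translations, if any, act first and commute with each other. Hence \eqref{gen} and Lemma~\ref{transport}(a) give $\p_{h_i}F\in M(F)(\KK_i+C\e\BB)$ a.e.

Fix $(h_0,y)$. Integrate this inclusion on segments parallel to the $h_i$-axis and close to $(h_0,y)$. By Fubini's theorem and convexity, on almost every such segment, of signed length $t$, the increment of $F$ is within $o(|t|)$ of $tM(F(h_0,y))(\KK_i+C\e\BB)$. The error is controlled by the modulus of continuity of $M\circ F$, so the estimate extends to every segment. Changing one coordinate at a time, we obtain \eqref{type}.
\end{proof}

\section{Ball-box theorem for almost exponential maps}\label{sec3}

For $\eta\le1$, let $V(\eta)$ be the set of endpoints of Lipschitz paths $\gamma$ on $[0,1]$ with $\gamma(0)=x$ and $\dot\gamma\in\eta M(\gamma)\BB$ a.e. Such paths stay in $V(\eta)$, and
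\begin{equation}\label{balls}
\Bc(x,\eta r)\subset B_\varrho(x,\eta r)\subset V(\eta).
\end{equation}
Let $p=p_x$. We call a $q\times p$ matrix $\iota$ a \emph{frame} if $N:=M(x)\iota$ is injective and
\[
M(x)=NS\qquad\text{with }|\iota|,|S|\le C .
\]
Then $S\iota=\Id$. If $I$ is $\frac12$-maximal, then $\iota=[e_{i_1},\dots,e_{i_p}]$ is a frame, because by Cramer's rule the entries of $S$ have modulus at most $2$.

\begin{theorem}\label{chart}
Let $\iota$ be a frame, let $\Theta$ be of type $(\{\iota e_1\},\dots,\{\iota e_p\})$, and put $E(h):=\Theta_hx$. If $\e$ is below an admissible threshold, then for some $\delta_1=\delta/C$:
\begin{itemize}
\item[(a)] $E$ is one-to-one on $\bBe(\delta_1)$;
\item[(b)] the Jacobian $|\p_1E\wedge\dots\wedge\p_pE|$ lies a.e.\ in $\Be(\delta_1)$ between $\frac12$ and $2$ times $|Ne_1\wedge\dots\wedge Ne_p|$;
\item[(c)] $V(\eta/C)\subset E(\bBe(\eta))\subset V(C\eta)\subset\Bc(x,r)$ for all $\eta\le\delta_1$.
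\end{itemize}
\end{theorem}

The proof requires a lifting lemma and an injectivity lemma. The first one combines the iteration of the open mapping theorem with the distance function argument familiar from invariance theorems such as Bony's.

\begin{lemma}\label{lift}
Let $\Theta$ be of type $(\KK_1,\dots,\KK_\nu)$. Let $\gamma$ be a Lipschitz path on $[0,1]$ with $\gamma(0)=x$ and $\dot\gamma\in\eta M(\gamma)\BB$ a.e. Assume that there are $\kappa\in(0,1)$ and $C_1$ such that, for each point $y$ of $\gamma$ and each $a\in\R^q$, some $k\in\R^\nu$ satisfies
\begin{equation}\label{corr}
|k|\le C_1|a|,\qquad M(y)(a-b)\in(1-\kappa)|a|\,M(y)\BB\quad\text{for all }b\in\KK(k).
\end{equation}
If $T:=C_1\eta/\kappa<\delta$, then $\gamma(1)=\Theta_hx$ for some $|h|\le T$.
\end{lemma}

\begin{proof}
Put
\[
g(t):=\min_{|h|\le Tt}|\Theta_h^{-1}\gamma(t)-x| .
\]
Then $g(0)=0$, and $g(t)-3t\operatorname{Lip}(\gamma)$ is nonincreasing. Hence $g$ is differentiable a.e.\ and $g(1)\le\int_0^1g'$. It suffices to show that $g'\le0$ a.e.

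Fix $t<1$ at which $g$ and $\gamma$ are differentiable and $\dot\gamma(t)=M(y)a_0$, where $y=\gamma(t)$ and $|a_0|\le\eta$. Let $h_0$ attain the minimum, and let $z:=\Theta_{h_0}^{-1}y$. Fix an integer $l$. For small $\tau>0$ we define $h_i$ and $a_i$, $i\le l$, as follows. Take $k_i$ from \eqref{corr} with $a=a_i$, and put $h_{i+1}:=h_i+\tau k_i$. By \eqref{type} and \eqref{corr} there is $a_{i+1}$ with
\[
\Theta_{h_{i+1}}z-\Theta_{h_i}z=\tau M(y)(a_i-a_{i+1})+o(\tau),\qquad|a_{i+1}|\le(1-\kappa)|a_i| .
\]
Summing over $i$, we get $|h_l-h_0|\le T\tau$ and $\Theta_{h_l}z=\gamma(t+\tau)-\tau M(y)a_l+o(\tau)$. Therefore
\[
g(t+\tau)\le|z-x|+3|\gamma(t+\tau)-\Theta_{h_l}z|\le g(t)+3\tau|M(y)|(1-\kappa)^l\eta+o(\tau).
\]
Letting $\tau\to0$ and then $l\to\infty$ gives $g'(t)\le0$.
\end{proof}

\begin{proposition}\label{reach}
If $\e$ is small, there is $\eta_1=\delta/C$ such that $V(\eta_1)\subset\Bc(x,r)$ and
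\begin{equation}\label{AMB}
M(y)=A\,M(x)\,B\quad\text{with }A,B=\Id+O(\e),\qquad\text{for every }y\in V(\eta_1).
\end{equation}
In particular $p_y=p$ on $V(\eta_1)$.
\end{proposition}

\begin{proof}
We check \eqref{corr} for the family $\Psi$ at any $y\in U$. Projecting $a$ orthogonally onto the range of $M(y)^T$ preserves $M(y)a$ and does not increase $|a|$. So we may assume that $a$ lies in that range. Take $k:=\theta u(a)$ with $\theta>0$. For small $\e$, Lemma~\ref{controls} shows that each $b\in\KK(k)$ satisfies $\langle b,a\rangle\ge\frac12\theta\lambda|a|^2$ and $|b|\le C\theta|a|$. Thus
\[
|a-b|^2\le(1-\theta\lambda+C^2\theta^2)|a|^2,
\]
and the choice $\theta=\lambda/(2C^2)$ gives \eqref{corr} with admissible $\kappa$ and $C_1$. By Lemma~\ref{lift}, each $y\in V(\delta/C)$ is of the form $\Psi_vx$. Since $\Psi_v$ has size $C\e\le\frac12$, Lemma~\ref{transport}(b) completes the proof.
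\end{proof}

The next lemma is in the spirit of the univalence criteria based on principal minors, such as \cite{GN}. What matters here is that the radius does not depend on $N$.

\begin{lemma}\label{inj}
Let $N$ be an injective $n\times p$ matrix, let $\theta\le2^{-p}/6$, and let $E\colon\Be(d)\subset\R^p\to\R^n$ be Lipschitz. Assume that for every Lipschitz path $h$ in $\Be(d)$ and a.e.\ $t$ there is $a\in\R^p$ such that $v:=\frac d{dt}E(h(t))$ satisfies
\begin{equation}\label{two}
|a-\dot h|\le\theta|\dot h|,\qquad|v-Na|\le\theta|Na| .
\end{equation}
Then $E$ is one-to-one on $\Be(2^{-p-2}d)$.
\end{lemma}

\begin{proof}
After orthogonal changes of coordinates in $\R^p$ and $\R^n$, we may assume that
\[
Na=(\mu_1a_1,\dots,\mu_pa_p,0,\dots,0),\qquad\mu_1\ge\dots\ge\mu_p>0 .
\]
Since $|Na|\le\mu_1|a|$, \eqref{two} gives $|v_1/\mu_1-\dot h_1|\le\theta|a|+\theta|\dot h|\le\frac14|\dot h|$. Hence
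\[
g(h):=E_1(h)/\mu_1-h_1\quad\text{is $\tfrac14$-Lipschitz on }\Be(d).
\]
This settles the case $p=1$, and we proceed by induction on $p$. A prime denotes the omission of the first coordinate.

Suppose that $E(h^*)=E(h^{**})$ with $|h^*|,|h^{**}|<2^{-p-2}d$. For $|h'|<d/2$, the function
\[
t\mapsto t+g(t,h')-h_1^*-g(h^*)
\]
is strictly increasing on $[-d/2,d/2]$. It has opposite signs at the endpoints, because $d/2>d/8+d/4$. Let $\psi(h')$ be its zero. Then $\psi$ is $\frac13$-Lipschitz, $E_1$ is constant on the graph of $\psi$, and this graph contains $h^*$ and $h^{**}$.

Define $F(h'):=E'(\psi(h'),h')\in\R^{n-1}$. Given a Lipschitz path $h'(t)$, apply \eqref{two} to $h=(\psi(h'),h')$. Here $|\dot h|\le2|\dot h'|$ and $v_1=0$. The latter gives $|(Na)_1|\le\theta|Na|$, and so $|Na|\le2|(Na)'|$. Consequently
\[
|a'-\dot h'|\le2\theta|\dot h'|,\qquad|v'-(Na)'|\le2\theta|(Na)'| .
\]
Since $(Na)'$ is an injective linear function of $a'$, the map $F$ satisfies the hypothesis with $p-1$, $2\theta$ and $d/2$. By induction it is one-to-one on the ball of radius $2^{-p-2}d$. Thus $(h^*)'=(h^{**})'$, and then $h^*=h^{**}$.
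\end{proof}

\begin{proof}[Proof of Theorem~\ref{chart}]
By \eqref{AMB}, at each $y\in V(\eta_1)$ we have
\begin{equation}\label{frame}
M(y)=A\,N\,S_y,\qquad A=\Id+O(\e),\qquad S_y:=SB=S+O(\e).
\end{equation}
Formula \eqref{curve}, applied to $t\mapsto th$, gives $E(h)\in V(C|h|)$. So $E$ maps a ball $\Be(d)$, $d=\eta_1/C$, into $V(\eta_1)$. Since $S\iota=\Id$, \eqref{type} becomes, for $h_0\in\Be(d)$,
\begin{equation}\label{dE}
E(h+k)-E(h)=A\,N\big(k+O(\e|k|)\big)+o(|k|)\qquad\text{as }h\to h_0,\ k\to0,
\end{equation}
where $A$ is the matrix in \eqref{frame} at $y=E(h_0)$.

At points of differentiability we get $dE=(\Id+O(\e))N(\Id+O(\e))$, which proves (b) for small $\e$. Moreover \eqref{dE} gives \eqref{two} with $\theta=C\e$. As $p\le q$, Lemma~\ref{inj} proves (a) with $\delta_1:=2^{-q-3}d$.

Only the first inclusion in (c) is left. Given $y\in V(\eta_1)$ and $a\in\R^q$, put $k:=(S_y\iota)^{-1}S_ya$. Then $|k|\le C|a|$, and $M(y)\iota k=M(y)a$ by \eqref{frame}. Hence \eqref{corr} holds for $\Theta$ with $\kappa=\frac12$, if $\e$ is small. Lemma~\ref{lift} gives $V(\eta/C)\subset E(\bBe(\eta))$.
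\end{proof}

By Lemma~\ref{types}, Theorem~\ref{chart} applies to $\Theta=\Psi^I$ when $I$ is $\frac12$-maximal. In view of \eqref{balls}, this proves the injectivity, \eqref{jac} and \eqref{box} in Theorems~\ref{main} and~\ref{main2}, with $\delta_0=\delta_1$.

\begin{remark}\label{variants}
Theorem~\ref{chart} covers two other choices of maps.

(i) Let $X_j\in C^s$, and let \eqref{hermann} hold with locally bounded coefficients. By \cite[Theorem~3.11]{MMa}, restated as \cite[Theorem~2.6]{MM}, the almost exponential maps of those papers are $C^1$ in $h$. For any base point they satisfy $\p_{h_k}E=M(E)(e_{i_k}+O(|h|^{1/s}))$, with constants depending on the $C^s$ norms and on the bound for the coefficients. They are also horizontal maps of size $O(|h|^{1/s})$. So they are of type $(\{e_{i_1}\},\dots,\{e_{i_p}\})$ once $\delta\le\e^s$. Thus the ball-box theorem of \cite{MM}, injectivity included, holds for the original maps with no regularity of the $c_{ij}^k$.

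(ii) In the class $\DD_s$, suppose that the commutators of length $s$ are continuous, as happens for $X_j\in C^{s-1}$. Then translations can be avoided. Choose words $w^1,\dots,w^n$ of length at most $s$ that maximize the determinant of the vectors $r^{|w^i|}X_{w^i}(x)$. Let $\iota e_i:=e_{w^i}$ if $|w^i|<s$, and $\iota e_i:=(0,X_{w^i}(x))$ otherwise. By \eqref{span}, each $r^s\p_i$ is a bounded combination of the vectors $r^{|w|}X_w(x)$. So $\iota$ is a frame, by Cramer's rule. After fixing $\e$, decrease $d_0$ until every $\KK_w$ has diameter at most $\e$. Then Theorem~\ref{chart} applies to $G_{w^1}^{h_1}\circ\dots\circ G_{w^n}^{h_n}$.
\end{remark}

\section{Doubling property and Poincar\'e inequality}\label{sec4}

We follow the scheme of Lanconelli and Morbidelli \cite{LM}, which consists in integrating along a family of horizontal maps. We will not need this family to be injective in its parameter. Fix a $\frac12$-maximal $I$, with the corresponding $\iota,N,S$ and $E=E_{I,x,r}$. For small $\xi\in\R^p$ set
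\[
\Phi_\xi:=\Psi_{u(S^T\xi)} .
\]

\begin{proposition}\label{connect}
If $\e$ is small, there are $R=\delta/C$ and $\eta_2=R/C\le\frac12$ with the following property. For every $y\in V(\eta_2)$, the map $\xi\mapsto\Phi_\xi y$ is Lipschitz on $\bBe(R)$, its Jacobian is at most $C\Lambda(x,r)$, and its image contains $V(\eta_2)$.
\end{proposition}

\begin{proof}
Let $y\in V(R)$, $|\xi|\le R$ and $v:=u(S^T\xi)$. By \eqref{curve}, the path $\gamma(t):=\Psi_{tv}y$, $0\le t\le1$, lies in $V(CR)$. We choose $R$ so that this set is contained in $V(\eta_1)$ and in $E(\bBe(\delta_1))$. By \eqref{curve} and \eqref{frame}, the differential of $\xi\mapsto\Phi_\xi y$ has the form $AN\cdot O(1)$. This bounds the Jacobian.

The inverse $E^{-1}$ of $E|_{\bBe(\delta_1)}$ is continuous, by compactness. So $h(t):=E^{-1}\gamma(t)$ is continuous, and by \eqref{dE} it is locally Lipschitz. For a.e.\ $t$, computing $\dot\gamma$ in two ways gives
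\[
AN\big(\dot h+O(\e|\dot h|)\big)=\dot\gamma=AN\Big(S\sum_wv_w\beta_w+O(\e|\xi|)\Big),\qquad\beta_w\in\KK_w .
\]
As $AN$ is injective, $\dot h=S\sum_wv_w\beta_w+O(\e|\xi|)$.

The matrices $S^T$ and $M(x)^T=S^TN^T$ have the same range, and $|\xi|=|\iota^TS^T\xi|\le C|S^T\xi|$. For small $\e$, Lemma~\ref{controls} therefore yields $\langle\dot h,\xi\rangle\ge C^{-1}|\xi|^2$. Integrating in $t$,
\[
\langle E^{-1}\Phi_\xi y-E^{-1}y,\ \xi\rangle\ge C^{-1}|\xi|^2 .
\]
If $y,z\in V(\eta_2)$, then $|E^{-1}y-E^{-1}z|\le C\eta_2$ by Theorem~\ref{chart}(c). For $\eta_2/R$ small, the continuous map $F(\xi):=E^{-1}\Phi_\xi y-E^{-1}z$ thus satisfies $\langle F(\xi),\xi\rangle>0$ on $|\xi|=R$. By Brouwer's theorem it has a zero, at which $\Phi_\xi y=z$.
\end{proof}

We now fix $\e$. From here on $\delta_1$, $R$ and $\eta_2$ are admissible constants.

\begin{proof}[Proof of \eqref{doub} and \eqref{poin}]
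Write $\sigma=\sigma^p$ and $g=\sum_j|X_jf|$. All balls in this proof are control balls.

\step{Step 1: volume.}
By the area formula and Theorem~\ref{chart}, $\sigma(E(\bBe(\delta_1)))$ is comparable to $\Lambda(x,r)$. Hence
\[
\sigma(B(x,\eta_2r))\le C\Lambda(x,r),\qquad\Lambda(x,r)\le C\sigma(B(x,r)).
\]
Also $\Lambda(x,r)\le\Lambda(x,tr)\le t^{ps}\Lambda(x,r)$ for $t\ge1$. Applying the first estimate at the radius $2r/\eta_2$, we obtain \eqref{doub} for $r\le r_1/C$.

\step{Step 2: the inequality with an enlarged ball.}
Let $B:=B(x,\eta_2r)\subset V(\eta_2)$. For $y\in B$, Proposition~\ref{connect} and the area formula give
\begin{equation}\label{area}
\int_B|f(z)-f(y)|\,d\sigma(z)\le C\Lambda(x,r)\int_{|\xi|\le R}|f(\Phi_\xi y)-f(y)|\,d\xi .
\end{equation}
Fix $\xi$. Running in turn the flows that make up $\Phi_\xi$, we get horizontal maps $\phi_t$, $0\le t\le\tau\le\frac12$, of size $t$ and independent of $y$, such that
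\[
|f(\Phi_\xi y)-f(y)|\le r\int_0^\tau g(\phi_ty)\,dt .
\]
Each $\phi_t$ maps $B$ into $B(x,r)$ and has a $3$-Lipschitz inverse. Since $\sigma$ is a Hausdorff measure, $\int_Bg\circ\phi_t\,d\sigma\le3^p\int_{B(x,r)}g\,d\sigma$. Integrate \eqref{area} in $y$, and use the bound $\Lambda(x,r)\le C\sigma(B)$ from Step~1. We find
\begin{equation}\label{weak}
\int_B|f-f_B|\,d\sigma\le Cr\int_{B(x,r)}g\,d\sigma .
\end{equation}

\step{Step 3: the same ball on both sides.}
This is a standard chaining argument \cite{J,HK}, which we include to keep track of the constants. Let $x\in\Omega$, $r\le r_1/C$ and $B:=B(x,r)$. By Proposition~\ref{reach}, $p_z=p$ for $z\in B$. So Steps 1 and 2 apply, with the same measure $\sigma$, to all the balls below.

Given $y\in B$, choose a path $\gamma$ with $\gamma(0)=y$, $\gamma(1)=x$ and $\dcc(\gamma(t),\gamma(t'))\le r|t-t'|$. Put $\alpha:=\eta_2/2$, $t_k:=(1-\alpha)^k$ and
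\[
B_k:=B(\gamma(t_k),\alpha t_kr),\qquad B_k^*:=B(\gamma(t_k),t_kr)\subset B\cap B(y,2t_kr).
\]
Then $B_0$ does not depend on $y$, and $f_{B_k}\to f(y)$. Moreover $B_k\cup B_{k+1}\subset2B_k$. Apply \eqref{weak} to $2B_k$, whose enlargement is $B_k^*$. By doubling, $\sigma(B(z,2t_kr))\le C\sigma(B_k)$ for $z\in B_k^*$. Therefore
\[
|f(y)-f_{B_0}|\le C\sum_{k\ge0}\frac{t_kr}{\sigma(B_k)}\int_{B_k^*}g\,d\sigma\le C\sum_{k\ge0}t_kr\int_B\frac{\mathbf 1_{\{\dcc(y,z)<2t_kr\}}}{\sigma(B(z,2t_kr))}\,g(z)\,d\sigma(z).
\]
Integrating in $y\in B$ gives $\int_B|f-f_{B_0}|\,d\sigma\le Cr\int_Bg\,d\sigma$, which implies \eqref{poin}.

In the class $\CC_s$ all the constants depend only on $m$ and $s$, and we may take $r_0=r_1/C$. The proofs of Theorems~\ref{main} and~\ref{main2} are complete.
\end{proof}

\section{Some remarks on the assumptions}\label{sec5}

The first example shows that the coefficients in Definition~\ref{classes}(a) must be bounded, even for smooth vector fields.

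\begin{example}
Take $\chi\in C_c^\infty((1,2))$ with $\chi(3/2)=1$. In $\R^3$ consider the smooth vector fields
\[
X_1=\p_1,\qquad X_2=\sum_{k\ge1}e^{-k^2}\chi(2^kx_3)\,e^{kx_1}\,\p_2 .
\]
Let $c=k$ on the slab $2^{-k}<x_3<2^{1-k}$, and $c=0$ elsewhere. Then $[X_1,X_2]=cX_2$. For every $s$, the identity in Definition~\ref{classes}(a) holds with coefficients among $0$ and $\pm c$. Note that $c\in L^t_{\rm loc}$ for all $t<\infty$.

The orbit of $x=(0,0,3\cdot2^{-k-1})$ is a plane, on which $X_2=\alpha e^{kx_1}\p_2$ with $\alpha=e^{-k^2}$. In this plane
\[
\Bc(x,r)\subset[-r,r]\times[-\alpha re^{kr},\alpha re^{kr}],\qquad\Bc(x,5r)\supset[r,2r]\times[-\alpha re^{2kr},\alpha re^{2kr}].
\]
The ratio of the measures is at least $e^{kr}/2$, which is unbounded in $k$ for each $r>0$. So \eqref{doub} fails near the origin, whatever $C$ and $r_0$ are. The same computation shows that, with $C$ depending only on $m$ and $s$, a restriction of the form $r\lesssim1/L$ is needed in Theorem~\ref{main} for $s=1$.
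\end{example}

The second example is of the diagonal kind studied in \cite{SW}. It shows that the convex hulls in Definition~\ref{classes}(b) cannot be dropped.

\begin{example}
Let $s\ge2$. Choose $\varphi\in C^{s-2,1}(\R)$, supported in $[0,1]$, with $|\varphi^{(s-1)}|=1$ a.e.\ on $[0,1]$. For instance, let $\varphi^{(s-1)}$ be the product of the first $s-1$ Rademacher functions, which is orthogonal to the polynomials of degree at most $s-2$.

Let $\tau_k:=2^{-k^2}$. Take a locally finite partition of $\R\setminus\{0\}$ into intervals, which includes the intervals $J_k:=[\tau_k,(1+1/k)\tau_k]$. We require every other interval $J$ to satisfy $|J|\le e^{-1/|t|}$ for all $t\in J$. On each interval $J$ of the partition set
\[
a(t):=|J|^{s-1}\varphi\big((t-\inf J)/|J|\big),
\]
and let $a(0):=0$. Then $X_1=\p_1$ and $X_2=a(x_1)\p_2$ are of class $C^{s-2,1}$ in $\R^2$. Moreover $X_1$ and the commutator $a^{(s-1)}\p_2$, of length $s$, form an orthonormal frame almost everywhere.

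Put $H_k:=\max_{J_k}|a|$, a fixed multiple of $(\tau_k/k)^{s-1}$. For fixed $\mu\ge7$ and $k\to\infty$,
\[
\max_{|t|\le\tau_k}|a|=o(H_k),\qquad\max_{|t|\le\mu\tau_k}|a|=H_k,\qquad\int_{|t|\le\mu\tau_k}|a|\,dt=o(\tau_kH_k).
\]
Let $Q_k:=[-\tau_k,\tau_k]\times[-\tau_kH_k,\tau_kH_k]$. Moving along $X_2$ at a point where $|a|=H_k$, we see that $Q_k\subset\Bc(0,7\tau_k)$. On the other hand, $\Bc(0,\mu\tau_k)\subset\mu Q_k$, and $\Bc(0,\tau_k)$ has measure $o(|Q_k|)$. So the doubling property fails. For $f=x_2$ and any constant $b$,
\[
\int_{\Bc(0,7\tau_k)}|f-b|\,dx\ge2\tau_k^3H_k^2,\qquad\tau_k\int_{\Bc(0,\mu\tau_k)}\big(|X_1f|+|X_2f|\big)\,dx=o(\tau_k^3H_k^2).
\]
Hence \eqref{poin} fails as well, even with an enlarged ball on the right-hand side.
\end{example}

\begin{thebibliography}{99}\footnotesize

\bibitem{Bas} S.~G. Basalaev, \emph{The Poincar\'e inequality for $C^{1,\alpha}$-smooth vector fields}, Sib. Math. J. \textbf{55} (2014).

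\bibitem{BBP} M.~Bramanti, L.~Brandolini and M.~Pedroni, \emph{Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality}, Forum Math. \textbf{25} (2013); arXiv:0809.2872.

\bibitem{CMPS} G.~Citti, M.~Manfredini, A.~Pinamonti and F.~Serra Cassano, \emph{Poincar\'e-type inequality for Lipschitz continuous vector fields}, J. Math. Pures Appl. \textbf{105} (2016), 265--292.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{EL} S.~Eriksson-Bique and E.~Le Donne, \emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863.

\bibitem{FGR} E.~Feleqi, R.~Gupta and F.~Rampazzo, \emph{An $L^\infty$ Rashevskii--Chow theorem}, arXiv:2509.07572.

\bibitem{FR} E.~Feleqi and F.~Rampazzo, \emph{Integral representation for bracket-generating multi-flows}, arXiv:1709.02677.

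\bibitem{GN} D.~Gale and H.~Nikaid\^o, \emph{The Jacobian matrix and global univalence of mappings}, Math. Ann. \textbf{159} (1965), 81--93.

\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000).

\bibitem{J} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LM} E.~Lanconelli and D.~Morbidelli, \emph{On the Poincar\'e inequality for vector fields}, Ark. Mat. \textbf{38} (2000), 327--342.

\bibitem{Man} M.~Manfredini, \emph{A note on the Poincar\'e inequality for Lipschitz vector fields of step two}, Proc. Amer. Math. Soc. \textbf{138} (2010), 567--575.

\bibitem{MMt} A.~Montanari and D.~Morbidelli, \emph{Nonsmooth H\"ormander vector fields and their control balls}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:0812.2369.

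\bibitem{MM} A.~Montanari and D.~Morbidelli, \emph{Step-$s$ involutive families of vector fields, their orbits and the Poincar\'e inequality}, arXiv:1106.2410.

\bibitem{MMa} A.~Montanari and D.~Morbidelli, \emph{Almost exponential maps and integrability results for a class of horizontally regular vector fields}, arXiv:1201.5228.

\bibitem{MMj} A.~Montanari and D.~Morbidelli, \emph{Generalized Jacobi identities and ball-box theorem for horizontally regular vector fields}, arXiv:1201.5209.

\bibitem{NSW} A.~Nagel, E.~M. Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{RS} F.~Rampazzo and H.~J. Sussmann, \emph{Set-valued differentials and a nonsmooth version of Chow's theorem}, Proc. 40th IEEE Conf. on Decision and Control, Orlando, 2001.

\bibitem{SW} E.~T. Sawyer and R.~L. Wheeden, \emph{H\"older continuity of weak solutions to subelliptic equations with rough coefficients}, Mem. Amer. Math. Soc. \textbf{180} (2006).

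\bibitem{SS} B.~Stovall and B.~Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, Geom. Funct. Anal. \textbf{28} (2018); arXiv:1709.04528.

\bibitem{St} B.~Street, \emph{Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius}, Rev. Mat. Iberoam. \textbf{27} (2011); arXiv:0901.2910.

\bibitem{TW} T.~Tao and J.~Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003), 605--638.

\end{thebibliography}

\end{document}
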